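\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\V}{\mathbb V}
\newcommand{\cK}{\mathcal K}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bh}{\mathbf h}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\per}{per}
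\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Central extensions of groups of sections\\ for arbitrary structure groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant symmetric bilinear form on the Lie algebra of a Lie group $K$
determines a central extension of the gauge algebra of every principal
$K$-bundle. For finite-dimensional $K$ with finitely many components and
compact base manifolds, Neeb and Wockel proved that all these extensions
integrate to Lie groups if and only if the associated $3$-form on $K$ has
discrete periods. We determine the range of this criterion among regular
locally exponential groups $K$. Over non-compact manifolds it always holds.
Over compact manifolds it holds for all $K$ with a given countable component
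group exactly when this group is locally finite, and for all
finite-dimensional such $K$ exactly when it is a torsion group. We also prove
a criterion that is valid for every $K$, in which surfaces take the place of
the circle. For finite-dimensional $K$ we decide integrability for each
individual bundle and show that the extension given by the universal form
always integrates.
\end{abstract}

\section*{Introduction}

The central extensions of loop algebras that lead to affine Kac--Moody algebras
have analogs for gauge algebras over any manifold. They are given by a simple
local formula, but the existence of a corresponding Lie group is a global
question. We study this question without restrictions on the topology of the
structure group.

Let $K$ be a locally exponential Lie group with Lie algebra $\fk$, and let $H$
be a regular Lie group acting smoothly on $K$ by automorphisms. Let $V$ be a
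Fr\'echet $H$-module on which the identity component $H_0$ acts trivially, and
let $\kappa\colon\fk\times\fk\to V$ be continuous, bilinear, symmetric,
$\fk$-invariant and $H$-equivariant. A principal $H$-bundle $P$ over a connected
manifold $M$ gives rise to associated bundles $\cK$, $\fK$ and $\V$ with fibers
$K$, $\fk$ and $V$, the last of which is flat. For a principal connection
$\nabla$ on $P$, the formula
\[
\omega(\xi,\eta):=[\kappa(\xi,\dd^\nabla\eta)]\ \in\
\fz:=\Omega^1_c(M,\V)\big/\,\overline{\dd\,\Gamma_c\V}
\]
defines a $2$-cocycle on the Lie algebra $\fg:=\Gamma_c\fK$ of compactly
supported sections (\cite[Prop.~1.1]{NW09}). We say that $\omega$
\emph{integrates} if $\hat\fg:=\fz\oplus_\omega\fg$ is the Lie algebra of a
central Lie group extension of $G:=(\Gamma_c\cK)_0$. In the \emph{gauge case},
$H=K$ acts on itself by conjugation, and $\Gamma_c\cK$ is the compactly supported
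gauge group of $P$.

The basic invariant of $\kappa$ is the closed left invariant $3$-form $C$ on $K$
with $C_\1(x,y,z)=\kappa([x,y],z)$. We write $\Pi_\kappa\subseteq V$ for the image
of its period map $\per_C\colon\pi_3(K)\to V$. For the trivial bundle over
$\bS^1$, the cocycle $\omega$ integrates if and only if $\Pi_\kappa$ is discrete.
Maier and Neeb \cite{MN03} showed that this condition suffices for trivial
bundles over all compact manifolds, and Neeb \cite{Ne04} did the same for
non-compact ones. The main theorem of Neeb and Wockel \cite{NW09} asserts that,
for $\dim K<\infty$ and finite $\pi_0(K)$, the following holds in the gauge case:
\begin{itemize}
\item[$(*)$] If $\Pi_\kappa$ is discrete, then $\omega$ integrates for every
principal $K$-bundle over every compact manifold.
\end{itemize}
They also show that $\Pi_\kappa$ is discrete for the universal form, and that
$\dim K<\infty$ can be weakened to $\pi_2(K)=0$. For semisimple $\fk$, Janssens
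and Wockel \cite{JW13} proved that the resulting extension is universal. Eyni
\cite{Ey14} carried the construction and its universality over to non-compact
manifolds. Beyond the circle, these integrability theorems assume that $\V$ has
finite monodromy, which allows a passage to a finite covering of $M$.

We use no coverings of $M$. Instead, we keep track of several holonomies at
once. Call a smooth map $s\colon(\bS^2,*)\to(K,\1)$ a \emph{sphere}, and a smooth
homotopy $F$ through such maps a \emph{path of spheres}. Put
$\la F\ra:=\int_{[0,1]\times\bS^2}F^*C$. For $\bh=(h_1,\dots,h_n)\in H^n$ let
\[
\partial_\bh\colon V\to V^n,\quad v\mapsto(h_iv-v)_i,
\qquad V_\bh:=V^n/\,\overline{\partial_\bh V}.
\]
We define $\Lambda(\bh)\subseteq V_\bh$ as the set of classes of all tuples
$(\la F_1\ra,\dots,\la F_n\ra)$, where $F_i$ is a path from $s$ to $h_i.s$ for
a sphere $s$ not depending on $i$. This set turns out to be a subgroup. If
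$\pi_2(K)=0$, it is simply the image of $\Pi_\kappa^n$.

In Section~\ref{sec:1} we express the periods of $\omega$ by integrals of the
form $\la F\ra$. Section~\ref{sec:2} applies this to non-compact manifolds and
Section~\ref{sec:3} to compact ones. The latter also contains the
counterexamples to $(*)$. In Section~\ref{sec:4} we compute the period group for
finite-dimensional $K$ up to bounded exponent. Our results are as follows.

\begin{theorem}\label{thm:A}
If $\Pi_\kappa$ is discrete, then $\omega$ integrates for every bundle and every
connection over every non-compact manifold. Conversely, if $\omega$ integrates
for the trivial bundle with the trivial connection over $\R$, then $\Pi_\kappa$
is discrete.
\end{theorem}

\begin{theorem}\label{thm:B}
For any data $(H,K,V,\kappa)$ the following are equivalent:
\begin{description}
\item[\rm(1)] $\omega$ integrates for every principal $H$-bundle with connection
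over every compact manifold.
\item[\rm(2)] $\omega$ integrates for every flat $H$-bundle over every closed
oriented surface.
\item[\rm(3)] $\Lambda(\bh)$ is discrete for all $n$ and all $\bh\in H^n$.
\end{description}
\end{theorem}

No finite list of test manifolds can replace (2), even if $K$ and $V$ are
finite-dimensional (Example~\ref{ex:genus}). The next theorem gives the exact
range of component groups for which the circle is enough. Recall that a group is
\emph{locally finite} if its finitely generated subgroups are finite.

\begin{theorem}\label{thm:C}
Consider the gauge case, and let $\Delta$ be a countable group.
\begin{description}
\item[\rm(a)] Statement $(*)$ holds for all $(K,V,\kappa)$ with
$\pi_0(K)\cong\Delta$ if and only if $\Delta$ is locally finite.
\item[\rm(b)] It holds for all $(K,V,\kappa)$ with $\pi_0(K)\cong\Delta$ and
$\dim K<\infty$ if and only if $\Delta$ is a torsion group.
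\end{description}
The ``if'' parts do not require countability.
\end{theorem}

\begin{theorem}\label{thm:D}
Let $\dim K<\infty$, and let $P$ be any bundle with connection over any manifold
$M$. Then $\omega$ integrates if and only if the image $L$ of the natural map
$H^1_c(M,\pi_3(K))\to\fz$ (local coefficients) is discrete. More precisely, the
period group $\Pi_\omega$ of $\omega$ satisfies
\[
N\cdot L\subseteq 2\Pi_\omega\subseteq L
\]
for an integer $N\ge1$ depending only on $\dim M$ and $\fk$. For the universal
form, $\omega$ always integrates.
\end{theorem}

For a single bundle with infinite-dimensional fiber we obtain in general only
sufficient conditions, namely Theorem~\ref{thm:A} and Corollary~\ref{cor:single}.

\subsection*{Notation and basic concepts}

Lie groups are modeled on locally convex spaces; see \cite{GN26} for the general
theory. A Lie group is \emph{locally exponential} if it has an exponential
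function which is a local diffeomorphism at $0$. Regularity of $H$ is used in
three ways: $H$ has an exponential function, its Lie algebra $\fh$ is Mackey
complete, and curves in $M$ have horizontal lifts to $P$ (\cite{GN26,KM97}).
In the gauge case, $K$ is thus regular and locally exponential. All
Banach--Lie groups have both properties.

The manifold $M$ is connected, second countable, without boundary and of finite
positive dimension. Spaces of compactly supported sections carry the locally
convex direct limit topology. The closure in the definition of $\fz$ is
superfluous in the situations of \cite{NW09} and for non-compact $M$
(Lemma~\ref{lem:complete}). We write $\delta(f)=f^{-1}\dd f$ for the left
logarithmic derivative. Continuous maps and homotopies from compact manifolds to
Lie groups, and continuous sections, are smoothed without further comment by
Steenrod's approximation theorem (\cite{Wo09}). Results from \cite{NW09} are
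numbered as in its arXiv version.

\section{The period map of a section algebra}\label{sec:1}

We view sections of associated bundles as maps on $P$ with $f(ph)=h^{-1}.f(p)$,
and bundle-valued forms as equivariant horizontal forms on $P$. Let $\theta$ be
the connection form and $R$ its curvature. Then $\dd^\nabla\xi$ is the
horizontal part of $\dd\xi$. On $\V$-valued forms, $\dd$ is the exterior
derivative of $P$. For $g\in G$, let $\beta(g)\in\Omega^1_c(M,\fK)$ be the
horizontal part of $\delta(g)$. Let $\Pi_\omega$ be the image of the period map
$\per_\omega\colon\pi_2(G)\to\fz$ (Appendix~\ref{app:B}).

The first step is known. The action in its proof appears in
\cite[Sect.~3.2]{NW09}, and Eyni \cite{Ey14} observed that it exists without
assuming $K$ simply connected.

\begin{proposition}\label{prop:crit}
The cocycle $\omega$ integrates if and only if $\Pi_\omega$ is discrete.
\end{proposition}

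\begin{proof}
The space $\fz$ is Fr\'echet if $M$ is compact, and complete by
Lemma~\ref{lem:complete} otherwise. By Theorem~\ref{thm:Neeb} it suffices to lift
the adjoint action of $G$ to $\hat\fg$. We have
\begin{align*}
\beta(gg')&=\Ad(g')^{-1}\beta(g)+\beta(g'),\\
\dd^\nabla(\Ad(g)\xi)&=\Ad(g)\bigl(\dd^\nabla\xi+[\beta(g),\xi]\bigr).
\end{align*}
Elements of $G$ take values in $K_0$, which preserves $\kappa$. Hence
\[
\omega(\Ad(g)\xi,\Ad(g)\eta)=\omega(\xi,\eta)-[\kappa(\beta(g),[\xi,\eta])].
\]
These identities show that
$g.(z,\xi):=\bigl(z-[\kappa(\beta(g),\xi)],\Ad(g)\xi\bigr)$ is an action by
automorphisms. It is smooth by Appendix~\ref{app:A}. Its derivative in the
direction $\zeta\in\fg$ is $(z,\xi)\mapsto(\omega(\zeta,\xi),[\zeta,\xi])$.
\end{proof}

Paths of spheres can be reparametrized to be stationary near their ends, and
then concatenated. The integral $\la F\ra$ is additive under concatenation,
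changes sign under reversal, and satisfies $\la h.F\ra=h\la F\ra$ for $h\in H$.

\begin{lemma}\label{lem:closed}
For each sphere $s$, the integrals $\la F\ra$ of the paths from $s$ to $s$ form
the group $\Pi_\kappa$.
\end{lemma}

\begin{proof}
For smooth maps $f,g$ into $K_0$, the Maurer--Cartan equations give the
Polyakov--Wiegmann identity
\[
(fg)^*C=f^*C+g^*C-\dd\,\kappa\bigl(\delta(f)\wedge\Ad(g)\delta(g)\bigr).
\]
Regard a closed path $F$ as a smooth map on $\bS^1\times\bS^2$. Since $s^*C=0$,
we get $\la F\ra=\la Fs^{-1}\ra$. The map $Fs^{-1}$ is trivial on
$\bS^1\vee\bS^2$, so it defines a class $u\in\pi_3(K)$, and
$\la Fs^{-1}\ra=\per_C(u)$. Every class $u$ arises in this way.
\end{proof}

\begin{definition}
For $x\in\fh$, let $x_K$ be the vector field on $K$ generating the action of
$\exp(tx)$. As $C$ is closed and $H_0$-invariant, $i_{x_K}C$ is closed. We may
therefore define
\[
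b\colon\fh\times\pi_2(K)\to V,\qquad b(x,[s]):=\int_{\bS^2}s^*(i_{x_K}C).
\]
This pairing is linear and continuous in $x$.
\end{definition}

It plays the role that the periods of the cocycles $\eta_D$ have in
\cite[Prop.~3.6]{NW09}.

\begin{remark}\label{rem:b}
(a) Let $h(t)$ be a smooth curve in $H$ with right logarithmic derivative $x(t)$.
The path $F_t=h(t).s$ satisfies $\partial_tF_t=x(t)_K\circ F_t$, so that
$\la F\ra=\int_0^1b(x(t),[F_t])\,dt$. For $h(t)=\exp(tx)$ this equals $b(x,[s])$.

(b) Clearly $b=0$ if $\pi_2(K)=0$. We also have $b=0$ in the gauge case. Indeed,
$x_K$ is then the difference of the right and the left invariant vector field of
$x$. Contracting $C$ with the left invariant field gives the left invariant
$2$-form $\kappa(x,[\cdot,\cdot])$, which is exact by the Maurer--Cartan
equation. As $C$ is biinvariant on $K_0$, the right invariant field also gives an
exact form.
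\end{remark}

Every class in $\pi_2(G)$ is represented by a smooth map
$\sigma\colon(\bS^2,*)\to(G,\1)$. Evaluation in $p\in P$ gives spheres $\sigma_p$
with $\sigma_{ph}=h^{-1}.\sigma_p$, and a curve $c$ in $P$ gives the path of
spheres $\sigma_c\colon t\mapsto\sigma_{c(t)}$. The following formula extends
\cite[Lemma~2.10]{NW09} from the circle to arbitrary bases.

\begin{proposition}\label{prop:formula}
There is a form $\tau_\sigma\in\Omega^1_c(M,\V)$ such that
\begin{description}
\item[\rm(a)] $2\per_\omega([\sigma])=[\tau_\sigma]$;
\item[\rm(b)] $\int_c\tau_\sigma=\la\sigma_c\ra$ for every horizontal curve $c$;
\item[\rm(c)] $(\dd\tau_\sigma)_p=b(R_p,[\sigma_p])$ for every $p\in P$.
\end{description}
\end{proposition}

\begin{proof}
(a) Put $a:=\delta(\sigma)\in\Omega^1(\bS^2,\fg)$ and write $\beta$ for
$\beta\circ\sigma$. On $\bS^2$ we consider the $\Omega^1_c(M,\V)$-valued forms
\[
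\lambda(X):=\kappa(a(X),\beta),\qquad \nu(X,Y):=\kappa([a(X),a(Y)],\beta),
\]
and we define $\tau_\sigma:=\int_{\bS^2}\nu$. In local coordinates let
$a_i:=a(\partial_i)$. The Maurer--Cartan equation of $\sigma$, viewed as a map
$P\times\bS^2\to K$, gives
\[
\partial_1a_2-\partial_2a_1=-[a_1,a_2],\qquad
\dd^\nabla a_i=\partial_i\beta+[a_i,\beta].
\]
By the first equation,
\[
\dd\lambda(\partial_1,\partial_2)=-\nu(\partial_1,\partial_2)
+\kappa(a_2,\partial_1\beta)-\kappa(a_1,\partial_2\beta).
\]
By the second equation and the invariance of $\kappa$,
\begin{align*}
\kappa(a_1,\dd^\nabla a_2)-\kappa(a_2,\dd^\nabla a_1)
&=\kappa(a_1,\partial_2\beta)-\kappa(a_2,\partial_1\beta)+2\nu(\partial_1,\partial_2)\\
&=(\nu-\dd\lambda)(\partial_1,\partial_2).
\end{align*}
The left side represents $2\omega(a_1,a_2)$, so Stokes' Theorem yields (a).

(b) Let $\mu\in\Omega^1(P,V)$ be the fiber integral
$\mu(v):=\int_{\bS^2}i_v\sigma^*C$. By the definition of $\nu$, the forms
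$\tau_\sigma$ and $\mu$ agree on horizontal vectors. This gives (b).

(c) The form $\mu$ is closed because $C$ is. The relation
$\sigma_{p\exp(tx)}=\exp(-tx).\sigma_p$ shows that $\mu$ takes the value
$-b(x,[\sigma_p])$ on the vertical vector generated by $x$. Hence
$\tau_\sigma=\mu+b(\theta,[\sigma_p])$. The class $[\sigma_p]$ is locally
constant in $p$, so $\dd\tau_\sigma=b(\dd\theta,[\sigma_p])$. Since
$\dd\tau_\sigma$ is horizontal, we may replace $\dd\theta$ by its horizontal
part $R$.
\end{proof}

\section{Lie group bundles over non-compact manifolds}\label{sec:2}

In this section $M$ is non-compact. Detecting periods by integration along proper
curves is an idea of \cite{Ne04}, also used in \cite{Ey14}. We use it to build
local primitives that are normalized at infinity. This works for any monodromy.

Choose a locally finite cover $(U_i)_{i\in\mathbb N}$ of $M$ by relatively compact,
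geodesically convex open sets of some Riemannian metric, and points
$m_i\in U_i$. There are proper piecewise smooth rays $r_i$ starting in $m_i$
such that each compact set meets only finitely many of them. To see this, recall
that for compact $D\subseteq M$ the union $\hat D$ of $D$ with the relatively
compact components of $M\setminus D$ is compact. Each point outside $\hat D$ is
the origin of a proper ray in $M\setminus D$. Now take a compact exhaustion
$\emptyset=D_0\subseteq D_1\subseteq\cdots$, and choose $r_i$ in $M\setminus D_k$
for the largest $k$ with $m_i\notin\hat D_k$.

For $m\in U_i$, let $\gamma_{i,m}$ be the curve which comes from infinity along
$r_i$ and then follows the geodesic from $m_i$ to $m$. For
$\alpha\in\Omega^1_c(M,\V)$ put
\[
f_i^\alpha(m):=\int_{\gamma_{i,m}}\alpha\ \in\V_m,
\]
where the values of $\alpha$ are transported to $m$ along the curve. Then
$f_i^\alpha$ is a smooth section over $U_i$ that depends linearly and
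continuously on $\alpha$. Moreover:
\begin{itemize}
\item[(i)] for each compact $D$, all but finitely many of the maps
$\alpha\mapsto f_i^\alpha$ vanish on the forms supported in $D$;
\item[(ii)] $f_i^{\dd f}=f|_{U_i}$ for $f\in\Gamma_c\V$;
\item[(iii)] $\dd f_i^\alpha=\alpha|_{U_i}$ if $\alpha$ is closed.
\end{itemize}

\begin{lemma}\label{lem:complete}
The subspace $\dd\Gamma_c\V$ is closed and complemented in $\Omega^1_c(M,\V)$.
In particular, $\fz$ is complete.
\end{lemma}

\begin{proof}
Let $(\chi_i)$ be a partition of unity subordinate to $(U_i)$. By (i), the formula
$S(\alpha):=\sum_i\chi_if_i^\alpha$ defines a continuous linear map
$\Omega^1_c(M,\V)\to\Gamma_c\V$. By (ii), $S\circ\dd=\id$. So $\dd\circ S$ is a
continuous projection onto $\dd\Gamma_c\V$, and $\fz\cong\ker S$ is a closed
subspace of a strict LF space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $O\subseteq V$ be a convex open $0$-neighborhood with
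$O\cap\Pi_\kappa=\{0\}$. For each pair $(i,j)$ with $U_i\cap U_j\ne\emptyset$,
choose a point $p_{ij}\in P$ over $U_i\cap U_j$. Put
\[
\mathcal U:=\{\alpha\in\Omega^1_c(M,\V): (f_i^\alpha-f_j^\alpha)(p_{ij})\in O
\text{ for all such } (i,j)\}.
\]
This set is convex. By (i), only finitely many of its conditions are non-trivial
on the forms supported in a given compact set. Hence it is a $0$-neighborhood. By
(ii) it is the full preimage of its image in $\fz$, and this image is a
$0$-neighborhood in $\fz$.

Suppose that $\tau:=\tau_\sigma$ lies in $\mathcal U$. The sphere $\sigma_p$ is
constant for $p$ outside the preimage of some compact set $D\subseteq M$. Since
$M$ is connected and non-compact, $[\sigma_p]=0$ for all $p\in P$. So $\tau$ is
closed by Proposition~\ref{prop:formula}(c).

The vector $(f_i^\tau-f_j^\tau)(p_{ij})$ is the integral of $\tau$ over a
horizontal curve $c$ through $p_{ij}$ whose end points lie over $M\setminus D$.
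Then $\sigma_c$ is a closed path at the constant sphere. By
Proposition~\ref{prop:formula}(b) and Lemma~\ref{lem:closed}, the vector lies in
$\Pi_\kappa\cap O=\{0\}$. By (iii), $f_i^\tau-f_j^\tau$ is parallel on the
connected set $U_i\cap U_j$, so it vanishes there. Thus the $f_i^\tau$ glue to a
section $f$ with $\dd f=\tau$, and $f$ has compact support by (i). Hence
$[\tau]=0$. This proves that $2\Pi_\omega$ is discrete, and
Proposition~\ref{prop:crit} applies.

For the trivial bundle over $\R$, integration identifies $\fz$ with $V$. A closed
path $F$ at the constant sphere, stationary near its ends and extended by $\1$,
defines a map $\sigma$ with $\int_\R\tau_\sigma=\la F\ra$. Hence
$\Pi_\kappa\subseteq2\Pi_\omega$, which gives the converse.
\end{proof}

\section{Lie group bundles over compact manifolds}\label{sec:3}

\subsection{Reduction to surfaces}

Let $M$ be compact, and fix $p_0\in P$ over $m_0\in M$. The horizontal lift
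$\hat\gamma$ of a loop $\gamma$ at $m_0$ runs from $p_0$ to $p_0h^{-1}$ for some
$h\in H$, which we call the \emph{holonomy} of $\gamma$. Let
$\gamma_1,\dots,\gamma_n$ be loops with holonomies $\bh=(h_1,\dots,h_n)$. For
$f\in\Gamma\V$ we have $(\int_{\hat\gamma_i}\dd f)_i=\partial_\bh f(p_0)$. So there
is a continuous linear map
\[
I\colon\fz\to V_\bh,\qquad[\alpha]\mapsto
\Bigl[\Bigl(\int_{\hat\gamma_i}\alpha\Bigr)_i\Bigr].
\]

\begin{lemma}\label{lem:I}
We have $I(2\Pi_\omega)\subseteq\Lambda(\bh)$. If the $\gamma_i$ generate
$\pi_1(M)$, then $I$ is injective on the classes of closed forms.
\end{lemma}

\begin{proof}
The path $\sigma_{\hat\gamma_i}$ leads from $\sigma_{p_0}$ to $h_i.\sigma_{p_0}$,
so the inclusion follows from Proposition~\ref{prop:formula}.

Evaluation on the generators identifies the cocycle space $Z^1(\pi_1(M),V)$ with a
closed subspace of $V^n$, and the coboundaries with $\partial_\bh V$. Integration
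over lifted loops induces an isomorphism
$H^1_{\rm dR}(M,\V)\cong H^1(\pi_1(M),V)$ (\cite[Lemma~3.8]{NW09}). So it maps the
Fr\'echet space of closed forms continuously onto $Z^1(\pi_1(M),V)$, and the
preimage of $\partial_\bh V$ is $\dd\Gamma\V$. By the Open Mapping Theorem, the
preimage of $\overline{\partial_\bh V}$ is $\overline{\dd\Gamma\V}$.
\end{proof}

\begin{proposition}\label{prop:surface}
For each $\bh\in H^n$ there are a flat $H$-bundle over the closed oriented surface
of genus $n$, loops with holonomies $\bh$, and a continuous linear map
$J\colon V_\bh\to\fz$ such that
\[
I\circ J=\id\quad\text{and}\quad J(\Lambda(\bh))\subseteq2\Pi_\omega.
\]
In particular, $\Lambda(\bh)=I(2\Pi_\omega)$ is a group, and it is discrete if
$\Pi_\omega$ is. For $n=1$ the surface may be replaced by the circle.
\end{proposition}

\begin{proof}
Choose disjoint annuli $A_i\cong[0,1]\times\bS^1$, $1\le i\le n$, such that the
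complement $\Sigma'$ of their interiors is connected. (On the circle, let $A_1$ be
an arc.) Glue the trivial flat bundles over $\Sigma'$ and the $A_i$, using the
identity at $t=0$ and $h_i$ at $t=1$. A section of an associated bundle then
consists of maps $f$ on $\Sigma'$ and $f_i$ on $A_i$ that match as $f_i=f$ at $t=0$
and as $f_i=h_i.f$ at $t=1$. Let $\gamma_i$ be a loop based in $\Sigma'$ which
crosses $A_i$ once, with $t$ increasing, and avoids the other annuli. Its holonomy
is $h_i$.

Let $\chi\colon[0,1]\to\R$ be smooth, equal to $0$ near $0$ and to $1$ near $1$.
To $(v_i)\in V^n$ we assign the form which is $0$ on $\Sigma'$ and
$\chi'(t)v_i\,dt$ on $A_i$. For $(v_i)=\partial_\bh v$, this form is the
differential of the section given by $v$ on $\Sigma'$ and by
$v+\chi(t)(h_iv-v)$ on $A_i$. We thus obtain $J$, and clearly $I\circ J=\id$.

Let $F_i$ be paths from $s$ to $h_i.s$, stationary near their ends. Define
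$\sigma\colon\bS^2\to G$ to be $s$ on $\Sigma'$ and $F_i(t,\cdot)$ on $A_i$. By
Proposition~\ref{prop:formula}(b), $\tau_\sigma$ vanishes on $\Sigma'$ and has
the form $u_i(t)\,dt$ on $A_i$, with $\int_0^1u_i=\la F_i\ra$. Consider the
section which is $0$ on $\Sigma'$ and $\int_0^tu_i-\chi(t)\la F_i\ra$ on $A_i$.
Its differential shows that $[\tau_\sigma]=J([(\la F_i\ra)_i])$. The last
assertions follow from Lemma~\ref{lem:I} and the injectivity of $J$.
\end{proof}

If $b\neq0$, periods need not be represented by closed forms
(\cite[Ex.~3.20]{NW09}), and finitely many loops do not detect such classes. The
next lemma overcomes this difficulty.

\begin{lemma}\label{lem:baire}
Suppose that $\Lambda(\exp x)$ is discrete for each $x\in\fh$. If
$[\tau_{\sigma_j}]\to0$ in $\fz$, then $\tau_{\sigma_j}$ is closed for all large $j$.
\end{lemma}

\begin{proof}
Write $\tau_j:=\tau_{\sigma_j}$. Since $\dd$ induces a continuous map
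$\fz\to\Omega^2(M,\V)$, we have $\dd\tau_j\to0$. Assume that the assertion fails.
After passing to a subsequence, we find a compact ball $D\subseteq M$, a section
$\varsigma$ of $P$ near $D$, and pairs of unit tangent vectors $v_j,w_j$ at points
of $D$ with $(\varsigma^*\dd\tau_j)(v_j,w_j)\ne0$.

The elements $x_i:=(\varsigma^*R)(v_i,w_i)$ form a bounded sequence in $\fh$. The
class $a_j\in\pi_2(K)$ of $(\sigma_j)_{\varsigma(m)}$ does not depend on $m\in D$.
By Proposition~\ref{prop:formula}(c),
\[
b(x_i,a_j)=(\varsigma^*\dd\tau_j)(v_i,w_i).
\]
So $b(x_j,a_j)\ne0$, and $b(x_i,a_j)\to0$ for $j\to\infty$, uniformly in $i$.

As $\fh$ is Mackey complete, $x(t):=\sum_it_ix_i$ converges for each
$t\in\ell^1$. For each $j$, the map $t\mapsto b(x(t),a_j)$ is a non-zero continuous
linear map on $\ell^1$. By Baire's Theorem, some $t$ lies in none of the kernels.
For $x:=x(t)$, the vectors $b(x,a_j)$ are then non-zero and tend to $0$. By
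Remark~\ref{rem:b}(a) they belong to $\Lambda(\exp x)\subseteq V_{\exp x}=V$. This
contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (1) implies (2), and (2) implies (3) by Propositions~\ref{prop:crit}
and~\ref{prop:surface}. Assume (3). Since $\fz$ is metrizable, it suffices to show
that a null sequence $(z_j)$ in $2\Pi_\omega$ is eventually zero. By
Lemma~\ref{lem:baire}, $z_j$ is the class of a closed form for large $j$. Choose
loops generating $\pi_1(M)$, with holonomies $\bh$. Then $I(z_j)$ is a null
sequence in the discrete group $\Lambda(\bh)$, so it is eventually zero. By
Lemma~\ref{lem:I}, so is $z_j$.
\end{proof}

If $b=0$, then all $\tau_\sigma$ are closed and Lemma~\ref{lem:baire} is not
needed. The same argument then gives:

\begin{corollary}\label{cor:single}
Let $b=0$, and let $P$ be a bundle over a compact manifold $M$. If $\Lambda(\bh)$
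is discrete for the holonomies $\bh$ of some finite generating system of
$\pi_1(M)$, then $\omega$ integrates.
\end{corollary}

\subsection{When the circle suffices}

\begin{lemma}\label{lem:pi2}
If $\pi_2(K)=0$, then $\Lambda(\bh)$ is the image of $\Pi_\kappa^n$ in $V_\bh$.
\end{lemma}

\begin{proof}
The constant sphere $s$ yields all of $\Pi_\kappa^n$. For any other $s$, choose a
path $F$ from the constant sphere to $s$. By Lemma~\ref{lem:closed},
$\la F\ra+\la F_i\ra-h_i\la F\ra\in\Pi_\kappa$. Hence
$(\la F_i\ra)_i\in\Pi_\kappa^n+\partial_\bh V$.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\Pi_\kappa$ be discrete, and let $\Delta_\bh\subseteq\pi_0(H)$ be the subgroup
generated by the components of $h_1,\dots,h_n$. Then $\Lambda(\bh)$ is discrete in
each of the following cases:
\begin{description}
\item[\rm(a)] $b=0$ and $\Delta_\bh$ is finite.
\item[\rm(b)] $\dim K<\infty$ and $\Delta_\bh$ is a torsion group.
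\item[\rm(c)] $\dim K<\infty$ and the linear span $W$ of $\Pi_\kappa$ has a closed
$H$-invariant complement in $V$.
\end{description}
\end{proposition}

\begin{proof}
(a) For each $g\in\Delta_\bh$, choose a word in the $h_i^{\pm1}$ representing it. A
tuple $y\in V^n$ determines a $V$-valued $1$-cocycle on the free group on
$h_1,\dots,h_n$. Let $\ell_g(y)$ be its value on the chosen word. Then $\ell_g$ is
linear and continuous, and $\ell_g(\partial_\bh v)=gv-v$. Put
\[
Q\colon V^n\to V^n,\qquad
Q(y):=|\Delta_\bh|\,y+\partial_\bh\sum_{g\in\Delta_\bh}\ell_g(y).
\]
Since $\sum_ggv$ is invariant, $Q\circ\partial_\bh=0$. Conversely, $Q(y)=0$ implies
$y\in\partial_\bh V$. So $Q$ induces a continuous injection $V_\bh\to V^n$. It
suffices to show that this injection maps $\Lambda(\bh)$ into $\Pi_\kappa^n$.

Let $y=(\la F_i\ra)_i$, where $F_i$ leads from $s$ to $h_i.s$. The elements $h\in H$
for which there is a path $F$ from $s$ to $h.s$ form a subgroup containing $H_0$
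and the $h_i$. On this subgroup,
\[
c(h):=\la F\ra+\Pi_\kappa\in V/\Pi_\kappa
\]
is well defined by Lemma~\ref{lem:closed}. Concatenation gives
$c(hh')=c(h)+h\,c(h')$. Since $b=0$, Remark~\ref{rem:b}(a) shows that $c$ vanishes on
$H_0$. So $c$ defines a cocycle on $\Delta_\bh$, and
$c(g)=\ell_g(y)+\Pi_\kappa$. Summing $c(h_ig)=c(h_i)+h_ic(g)$ over
$g\in\Delta_\bh$, we obtain
\[
|\Delta_\bh|\,c(h_i)+(h_i-1)\sum_gc(g)=0.
\]
This means that $Q(y)\in\Pi_\kappa^n$.

(b), (c) For $\dim K<\infty$, the group $\pi_2(K)$ vanishes and $\pi_3(K)$ is free
abelian of finite rank (cf.\ \cite[App.~B]{NW09}). So $\Pi_\kappa$ is an
$H$-invariant lattice in the finite-dimensional space $W$. The subspace
$\partial_\bh W$ is spanned by elements of $\Pi_\kappa^n$. Therefore
$\Pi_\kappa^n$ has discrete image in $W^n/\partial_\bh W$. By Lemma~\ref{lem:pi2},
it remains to show that this finite-dimensional space injects into $V_\bh$, i.e.,
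that
\begin{equation}\label{eq:inter}
W^n\cap\overline{\partial_\bh V}=\partial_\bh W.
\end{equation}
In case (c), this follows by applying the continuous equivariant projection
$V\to W$.

In case (b), note that $Z^1(\Delta_\bh,V)$ is a closed subspace of $V^n$ containing
$\partial_\bh V$. So the left side of \eqref{eq:inter} lies in
$Z^1(\Delta_\bh,W)$, and it suffices to prove $H^1(\Delta_\bh,W)=0$. Torsion
subgroups of $\GL_r(\Z)$ are finite, so the kernel $\Delta'$ of the action of
$\Delta_\bh$ on $W$ has finite index. As $\Delta'$ is a torsion group,
$\Hom(\Delta',W)=0$. Every cocycle thus factors through the finite group
$\Delta_\bh/\Delta'$, and is a coboundary by averaging.
\end{proof}

For $\dim K<\infty$, let $V(\fk):=S^2(\fk)/\fk.S^2(\fk)$. By the \emph{universal
form} we mean the canonical map $\fk\times\fk\to V:=V(\fk)/\fh.V(\fk)$. In the
gauge case, $V=V(\fk)$. The next result removes the assumption of finite
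monodromy from \cite[Thm.~3.24]{NW09} and from its non-compact version in
\cite{Ey14}.

\begin{corollary}\label{cor:univ}
If $\dim K<\infty$ and $\kappa$ is universal, then $\omega$ integrates for every
bundle and every connection over every manifold.
\end{corollary}

\begin{proof}
Let $\fs$ be a Levi complement of $\fk$. We use three facts from
\cite[Thm.~B.6, Rem.~B.7, Thm.~B.11]{NW09}. There is an $\Aut(\fk)$-invariant
decomposition $V(\fk)=V_0\oplus V(\fs)$. The action on $V(\fs)$ factors through a
finite group. The periods of the $V(\fk)$-valued form $C$ form a discrete subgroup
of $V(\fs)$.

It follows that $V=(V_0/\fh.V_0)\oplus V(\fs)$ and that
$\Pi_\kappa\subseteq V(\fs)$ is discrete. By Maschke's Theorem, $W$ has an
invariant complement. Now apply Proposition~\ref{prop:suff}(c) and
Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{proof}

\subsection{A class of examples}

Let $\Delta$ be a countable group, $V$ a Fr\'echet $\Delta$-module, and
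$X\subseteq V$ a countable invariant subset. The weak direct product
$\SU_2(\mathbb C)^{(X)}$ is a regular locally exponential Lie group
(\cite{Gl03,Gl05}), on which $\Delta$ acts by permuting the factors. We put
\[
K:=\SU_2(\mathbb C)^{(X)}\rtimes\Delta,\qquad
\kappa(x,y):=\sum_{v\in X}(x_v,y_v)\,v.
\]
Here $(\cdot,\cdot)$ is the invariant form on $\mathfrak{su}_2(\mathbb C)$ with
period group $\Z$. The form $\kappa$ is equivariant. It is continuous because $\fk$
has countable dimension and the finest locally convex topology. Compact subsets of
$K_0$ lie in finite products, so that
\[
\pi_0(K)=\Delta,\qquad\pi_2(K)=0,\qquad\Pi_\kappa=\operatorname{span}_\Z X.
\]
We consider the gauge case and compute $\Lambda(\bh)$ by Lemma~\ref{lem:pi2}.

\begin{example}\label{ex:infinite-order}
Suppose that $h\in\Delta$ has infinite order. Let $V:=\R\times\R^\Delta$, with the
trivial action on $\R$ and the translation action on $\R^\Delta$. Let
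$e\in\R^\Delta$ be the constant function $1$, and put $X:=\{(1,0),(\sqrt2,e)\}$.
Then $K=\SU_2(\mathbb C)^2\times\Delta$ has dimension $6$. The group $\Pi_\kappa$ is
discrete because $X$ is linearly independent. All orbits of $h$ in $\Delta$ are
infinite, so $h-1$ is surjective on $\R^\Delta$. Hence $V_h=\R$, and
$\Lambda(h)=\Z+\sqrt2\,\Z$ is not discrete. Thus $(*)$ already fails for a bundle
over the circle. For $\Delta=\Z$ we may replace $\R^\Delta$ by the affine functions,
so that $\dim V=3$.
\end{example}

\begin{example}\label{ex:not-locfin}
Suppose that $h_1,\dots,h_n\in\Delta$ generate an infinite subgroup. Then the group
algebra $\R[\Delta]$ has no non-zero element fixed by all $h_i$, so
$\partial_\bh\colon\R[\Delta]\to\R[\Delta]^n$ is injective. The augmentation
$\varepsilon(f):=\sum_xf(x)$ can therefore be written as
$\varepsilon=\varphi\circ\partial_\bh$, where
\[
\varphi(f_1,\dots,f_n)=\sum_{i=1}^n\sum_{x\in\Delta}\varphi_i(x)f_i(x)
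\]
for certain functions $\varphi_i$ on $\Delta$. Put $w:=1+\sum_i|\varphi_i|$. Let $A$
be the space of all $f\colon\Delta\to\R$ for which the norms
\[
\|f\|_g:=\sum_{x\in\Delta}|f(x)|\,w(gx),\qquad g\in\Delta,
\]
are finite. This is a Fr\'echet $\Delta$-module, in which $\R[\Delta]$ is dense and
$\Z[\Delta]$ is discrete. The functionals $\varepsilon$ and $\varphi$ extend
continuously, and $\varepsilon=\varphi\circ\partial_\bh$ holds on $A$. Now put
\[
V:=\{(f,f')\in A^2:\varepsilon(f')=\sqrt2\,\varepsilon(f)\},\qquad
X:=V\cap\Z[\Delta]^2.
\]
Then $\Pi_\kappa=X$ is discrete.

We view $V^n$ as a subspace of $A^n\times A^n$. Let $\delta_1\in\Z[\Delta]$ be the
unit and $c:=\partial_\bh\delta_1$. The entries of $c$ have augmentation $0$, so
$(pc,qc)\in\Pi_\kappa^n$ for $p,q\in\Z$. Since
$(c,\sqrt2\,c)=\partial_\bh(\delta_1,\sqrt2\,\delta_1)$, the class of $(pc,qc)$ in
$V_\bh$ is $(q-\sqrt2\,p)[(0,c)]$. The continuous functional
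$(y,y')\mapsto\varphi(y')-\sqrt2\,\varphi(y)$ vanishes on $\partial_\bh V$ and takes
the value $1$ on $(0,c)$. Hence $[(0,c)]\ne0$, and $\Lambda(\bh)$ is not discrete.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In the gauge case $b=0$ by Remark~\ref{rem:b}(b). So the ``if'' parts follow from
Proposition~\ref{prop:suff}(a), (b) and Theorem~\ref{thm:B}. The ``only if'' parts
follow from Examples~\ref{ex:not-locfin} and~\ref{ex:infinite-order}, respectively,
again by Theorem~\ref{thm:B}.
\end{proof}

\begin{example}\label{ex:genus}
Let $n\ge2$, and let $\nu\in\R^n$ have rationally independent entries. Put
$U:=\{u\in(\R^n)^*:u(\nu)=0\}$. The group $\Delta:=\Z^n$ acts on $V:=\R\times U$ by
$g.(t,u):=(t+u(g),u)$. With $X:=\{(1,0)\}$ we get $K=\SU_2(\mathbb C)\times\Z^n$ and
$\Pi_\kappa\cong\Z$. If $\bh\in K^k$ has components $g_1,\dots,g_k\in\Z^n$, then
\[
\partial_\bh V=\{(u(g_i))_i:u\in U\}\subseteq\R^k\times\{0\}.
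\]
If the $g_i$ span a proper subspace of $\R^n$, this subspace does not contain $\nu$.
Every functional on it is then the restriction of an element of $U$. So
$\partial_\bh V$ is a rational subspace of $\R^k$, and $\Lambda(\bh)$ is discrete.
For the standard basis of $\Z^n$, on the other hand, $\Lambda(\bh)$ is isomorphic
to the dense subgroup $\sum_i\Z\nu_i$ of $\R$.

By Corollary~\ref{cor:single}, $\omega$ integrates for all $K$-bundles over all
compact manifolds whose first Betti number is less than $n$. By
Proposition~\ref{prop:surface}, it does not integrate for some bundle over the
surface of genus $n$.
\end{example}

\begin{remark}
(a) For $\dim V<\infty$, the values of $\kappa$ in these examples can be made to
span $V$. Add the abelian factor $V\times\R$ to $K_0$, with the form
$((v,t),(v',t'))\mapsto tv'+t'v$. This changes neither $\Pi_\kappa$ nor
$\Lambda(\bh)$.

(b) The condition $b=0$ in Proposition~\ref{prop:suff}(a) cannot be dropped, as is
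shown by the rotation action of the circle group on a loop group in
\cite[Ex.~2.14]{NW09}. A counterexample to $(*)$ with $\pi_0(K)=\Z$ and
$\dim K=\infty$ can also be read off from that example, by restricting to an
irrational rotation.
\end{remark}

\section{The period group in finite dimensions}\label{sec:4}

In this section $\dim K<\infty$, and $M$ is any manifold of dimension $d$. Spheres
and paths of spheres lift uniquely to the universal covering of $K_0$, and so does
the action of $H$. We may therefore assume that $K$ is $1$-connected, hence
$2$-connected. Then $\cK$ is associated to a principal bundle with structure group
$U:=\Aut(K)=\Aut(\fk)$. This real algebraic group has finitely many components.

Fix a smooth triangulation of $M$ with skeleta $M^j$. We compute $H^1_c$ from
finitely supported simplicial cochains with local coefficients. Integration over
edges identifies $H^1_{{\rm dR},c}(M,\V)$ with $H^1_c(M,V)$. The map in
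Theorem~\ref{thm:D} is the composition
\[
H^1_c(M,\pi_3(K))\xrightarrow{\ \per_C\ }H^1_c(M,V)\cong
H^1_{{\rm dR},c}(M,\V)\longrightarrow\fz.
\]

Suppose that $\sigma$ is trivial over $M^0$. Over each oriented edge $e$ it is a
closed path at the constant sphere, and so defines a class $c_\sigma(e)$ in $\pi_3$
of the fiber. The finitely supported cochain $c_\sigma$ is a cocycle because
$\sigma$ is defined over the $2$-simplices. By Proposition~\ref{prop:formula}, the
form $\tau_\sigma$ is closed and
\begin{equation}\label{eq:edges}
\int_e\tau_\sigma=\per_C(c_\sigma(e)).
\end{equation}

We have to find out which cocycles arise in this way. For connected structure
groups, the rational homotopy of section groups is known to be that of the trivial
bundle (\cite{KSS09,LS12}). We need a version with local coefficients and a uniform
bound on the denominators. Let $B$ be the $d$-skeleton of a CW model of $BU$ with
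finite skeleta. Let $\cK_B\to B$ be the associated bundle with fiber $K$, and
identify $B$ with its unit section.

\begin{lemma}\label{lem:classes}
For each $q\geq 1$ there is a class $y_q\in H^q(\cK_B,B;\pi_q(K))$, with local
coefficients, with the following property. Its restriction to a fiber, evaluated on
$\pi_q(K)$, is an endomorphism $u_q$ of $\pi_q(K)$ for which $u_q\otimes\Q$ is
multiplication by an integer $n_q\ge1$.
\end{lemma}

\begin{proof}
By the theorems of Hopf, Samelson and Cartan--Serre (cf.\ \cite{MM65}),
$H^*(K;\Q)$ is the exterior algebra on its primitive elements. These have odd
degree, and ${\rm Prim}^q\cong\Hom(\pi_q(K),\Q)$. Put $E:=\pi_q(K)\otimes\Q$, and
consider the Serre spectral sequence of the pair $(EU\times_UK,BU)$, with
\[
E_2^{i,j}=H^i\bigl(BU;\tilde H^j(K;\Q)\otimes E\bigr).
\]
The squaring map of $K$ is $U$-equivariant and fixes $\1$, so it acts on this
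spectral sequence. On $\bigwedge^k{\rm Prim}$ it is multiplication by $2^k$. Its
eigenspaces for the eigenvalue $2$ thus form a direct summand of the spectral
sequence, with $E_2$-terms
\[
H^i(BU;{\rm Prim}^j\otimes E)=
\bigl(H^i(BU_0;\Q)\otimes{\rm Prim}^j\otimes E\bigr)^{\pi_0(U)}.
\]
By Borel's Theorem \cite{Bo53}, $H^i(BU_0;\Q)=0$ for odd $i$. So this summand is
concentrated in odd total degree, and all its differentials vanish. In particular,
the invariant element $\id_E\in{\rm Prim}^q\otimes E$ extends to a class in
$H^q(EU\times_UK,BU;E)$. The pair $(\cK_B,B)$ has the homotopy type of a finite CW
pair, so a positive multiple of the restriction of this class is integral.
\end{proof}

\begin{proposition}\label{prop:realize}
There is an integer $N\geq 1$, depending only on $d$ and $\fk$, such that for each
finitely supported $\pi_3(K)$-valued $1$-cocycle $c$ there is a smooth map
$\sigma\colon(\bS^2,*)\to(G,\1)$, trivial over $M^0$, with $c_\sigma=Nc$.
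\end{proposition}

\begin{proof}
The groups $\pi_q(K)$ are finitely generated, so each $u_q$ has finite kernel and
cokernel. Choose a multiple $r\ge1$ of $n_3$ that annihilates these kernels and
cokernels for $q\le d+2$. The bundle $\cK$ is a pullback of $\cK_B$, and we pull back
the classes $y_q$ to $(\cK,M)$.

For subcomplexes $Y\subseteq X$ of $M$, let $\Gamma(X,Y)$ be the group of continuous
sections of $\cK$ over $X$ that are trivial over $Y$. A class in $\pi_k\Gamma(X,Y)$
is represented by a map of pairs $(\bS^k,*)\times(X,Y)\to(\cK,M)$ over $M$. Pulling
back the $y_q$ gives maps
\[
\Phi_k\colon\pi_k\Gamma(X,Y)\to\bigoplus_{q\le d+2}H^{q-k}(X,Y;\pi_q(K)),
\qquad k=1,2.
\]
Equivalently, the $y_q$ define a fiberwise pointed map from $\cK$ to a bundle of
products of Eilenberg--MacLane spaces, and $\Phi_k$ is the induced map on the
homotopy groups of the section spaces. So the $\Phi_k$ are homomorphisms, compatible
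up to sign with the long exact sequences of triples.

Let $Y$ be the union of $M^0$ and all simplices on whose edges $c$ vanishes. It
contains all but finitely many simplices. Put $X_j:=Y\cup M^j$. For the pair
$(X_j,X_{j-1})$, the source and the target of $\Phi_k$ are products of copies of
$\pi_{k+j}(K)$, one for each $j$-simplex outside $Y$. On each factor, $\Phi_k$ is
$\pm u_{k+j}$. So $r$ annihilates its kernel and cokernel.

We claim that $r^{2j}$ annihilates the cokernel of $\Phi_2$ for $(X_j,Y)$. This is
trivial for $j=0$. For the induction step we use the exact sequence
\[
\pi_2\Gamma(X_j,X_{j-1})\to\pi_2\Gamma(X_j,Y)\to\pi_2\Gamma(X_{j-1},Y)
\xrightarrow{\ \partial\ }\pi_1\Gamma(X_j,X_{j-1}).
\]
Let $z$ lie in the target of $\Phi_2$ for $(X_j,Y)$. By induction, the restriction of
$r^{2j-2}z$ to $X_{j-1}$ is $\Phi_2(a)$ for some $a$. Then $\Phi_1(\partial a)=0$, so
$r\,\partial a=0$, and $ra$ is the restriction of some $a'\in\pi_2\Gamma(X_j,Y)$. Now
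$r^{2j-1}z-\Phi_2(a')$ comes from $(X_j,X_{j-1})$. Hence $r$ times this element lies
in the image of $\Phi_2$, which proves the claim.

Since $Y\supseteq M^0$, the group $H^1(M,Y;\pi_3(K))$ is the group of $1$-cocycles
vanishing on $Y$, and it contains $c$. By the claim for $j=d$, there is a class
$[\sigma]\in\pi_2\Gamma(M,Y)$ whose image under $\Phi_2$ has the component $r^{2d}c$
for $q=3$. Restriction to the edges shows that this component is $\pm n_3c_\sigma$.
As $\pi_3(K)$ is torsion free, we obtain $c_\sigma=\pm Nc$ with $N:=r^{2d}/n_3$. We
remove the sign by inverting $\sigma$ if necessary. Finally, $\sigma$ has compact
support in $M$, and we smooth it by a compactly supported homotopy that keeps it
based and trivial over $M^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Proposition~\ref{prop:realize} and \eqref{eq:edges} give $NL\subseteq2\Pi_\omega$.

For the other inclusion, let $\sigma$ be arbitrary, and let $m$ be one of the finitely
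many vertices over which it is non-trivial. Trivialize $P$ near $m$. Since
$\pi_2(K)=0$, there is a path $F$ from the constant sphere to $\sigma_m$. Let $\chi$
be a $[0,1]$-valued bump function with $\chi(m)=1$, whose small support contains no
other vertex. Then $\sigma'_{m'}:=F(\chi(m'),\cdot)$ defines a map $\bS^2\to G$, which
is null-homotopic via $F(t\chi(m'),\cdot)$. The map $\sigma\sigma'^{-1}$ is homotopic
to $\sigma$ and trivial over $m$. We may thus assume that $\sigma$ is trivial over
$M^0$, and \eqref{eq:edges} gives $[\tau_\sigma]\in L$.

Multiplication by $N$ is a homeomorphism of $\fz$, so $L$ is discrete if and only if
$\Pi_\omega$ is. The criterion now follows from Proposition~\ref{prop:crit}, and the
last assertion is Corollary~\ref{cor:univ}.
\end{proof}

\appendix

\section{Appendix: The Lie group structure on $\Gamma_c\cK$}\label{app:A}

We recall the construction of \cite{Wo07,Sch13}; see also \cite[App.~A]{NW09} and
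\cite{Ey14}. Choose a locally finite family of compact balls $D_i$ whose interiors
cover $M$, and trivializations of $P$ near each $D_i$, with transition functions
$h_{ji}$. The groups $C^\infty(D_i,K)$ are locally exponential, with the pointwise
exponential function (\cite{Wo07}). Their weak direct product is a Lie group modeled
on the locally convex direct sum $\bigoplus_iC^\infty(D_i,\fk)$
(\cite[Sect.~7]{Gl03}). Restriction embeds $\Gamma_c\cK$ into this group and
$\Gamma_c\fK$ into the direct sum. A partition of unity provides a continuous left
inverse of the second embedding.

Let $O\subseteq\fk$ be an open $0$-neighborhood on which $\exp$ is a diffeomorphism
onto an open set. By compactness, there are open $0$-neighborhoods $O_i\subseteq O$
with $h_{ji}(m).O_i\subseteq O$ for all $j$ and all $m\in D_i\cap D_j$. If
$\xi_i(D_i)\subseteq O_i$ for all $i$, then $\exp\xi_j=h_{ji}.\exp\xi_i$ is equivalent
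to $\xi_j=h_{ji}.\xi_i$. So $\Gamma_c\cK$ is a Lie subgroup with Lie algebra
$\Gamma_c\fK$.

Compact subsets of the weak direct product lie in finite subproducts. Hence smooth
maps $\bS^2\to\Gamma_c\cK$ are the same as smooth families of sections supported in a
common compact set. A countable direct sum of smooth maps preserving $0$ is smooth
(\cite[Prop.~7.1]{Gl03}). Applied to the restrictions to the $D_i$, this shows that
$\omega$ is continuous and that $(g,\xi)\mapsto\kappa(\beta(g),\xi)$ is smooth.

\section{Appendix: The integrability criterion}\label{app:B}

Let $G$ be a connected Lie group with Lie algebra $\fg$, let $\fz$ be a complete
locally convex space, and let $\omega$ be a continuous $\fz$-valued $2$-cocycle on
$\fg$. Integrating the corresponding left invariant $2$-form over smooth spheres
defines the period homomorphism $\per_\omega\colon\pi_2(G)\to\fz$, with image
$\Pi_\omega$.

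\begin{theorem}[{\cite[Prop.~7.6, Thms.~7.9 and 7.12]{Ne02}}]\label{thm:Neeb}
If $\fz\oplus_\omega\fg$ is the Lie algebra of a central Lie group extension of $G$,
then $\Pi_\omega$ is discrete. Conversely, such an extension exists if $\Pi_\omega$ is
discrete and the adjoint action of $\fg$ on $\fz\oplus_\omega\fg$ integrates to a
smooth action of $G$.
\end{theorem}

\end{document}
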